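# A short proof of the Conti–Felli coexistence and segregation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti and Felli proved that $k$ strongly competing species can coexist in a domain made of $k$ balls joined by thin corridors. As the competition grows, the densities converge to a locally unique segregated state in which no species invades the ball of another. We give a short, self-contained proof. After the reaction terms are truncated near the expected solution, Schauder's theorem gives a solution. One explicit barrier then identifies its limit, gives the non-invading property, and handles both systems in the theorem at once.

## 1. The theorem

Let $N,k\ge2$. Let $B_1,\dots,B_k\subset\mathbb R^N$ be open balls with disjoint closures, and put $\Omega^0=\bigcup_iB_i$. Let $\Omega^n$, $n\geq 1$, be connected open sets. These sets and $\overline{\Omega^0}$ lie in a fixed bounded smooth domain $\Omega$. Functions in $H^1_0$ are extended by zero, and $\|U\|^2=\sum_i\int|\nabla u_i|^2$ for $U=(u_1,\dots,u_k)$.

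The hypotheses are those of [CF].

**(D)** Every compact subset of $\Omega^0$ lies in $\Omega^n$ for large $n$. There is a compact null set $E$ such that every open neighbourhood of $\overline{\Omega^0}\cup E$ contains $\Omega^n$ for large $n$.

**(F)** Each $f_i(x,s)$ is a Carathéodory function on $\Omega\times\mathbb R$, odd and $C^1$ in $s$, uniformly in $x$. Its derivative $f_i'=\partial_sf_i$ satisfies $|f_i'(x,s)|\le C(1+|s|^{q-1})$, where $1<q<\frac{N+2}{N-2}$ (any finite $q>1$ if $N=2$).

**(ND)** The equation $-\Delta u=f_i(x,u)$ has a positive solution $u_i^0\in H_0^1(B_i)\cap L^\infty(B_i)$. With $a_i=f_i'(\cdot,u_i^0)$, there is $\varepsilon>0$ such that
$$\int_{B_i}\big(|\nabla w|^2-a_iw^2\big)\ge\varepsilon\int_{B_i}|\nabla w|^2\qquad\text{for all }w\in H_0^1(B_i).$$

Put $U^0=(u_1^0,\dots,u_k^0)$. Since $\Delta u_i^0$ is bounded in $B_i$, the zero extension of $u_i^0$ is continuous on $\mathbb R^N$. We usually omit the variable $x$, and we write $\hat u_i=u_i-\sum_{j\ne i}u_j$.

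The class $\mathcal S(\Omega^n)$ consists of all $U\in H_0^1(\Omega^n)^k$ such that $u_i\ge0$, $u_iu_j=0$ for $i\ne j$, and, weakly in $\Omega^n$,
$$-\Delta u_i\le f_i(u_i),\qquad -\Delta\hat u_i\ge f_i(u_i)-\sum_{j\ne i}f_j(u_j).\tag{1}$$

For $\theta\in\{0,1\}$ and $\kappa>0$, consider the system
$$-\Delta u_i=f_i(u_i)-\kappa\,(u_i+\theta u_i^0)\sum_{j\ne i}(u_j+\theta u_j^0),\qquad u_i\in H_0^1(\Omega^n).\tag{$P_\theta$}$$
Here $(P_0)$ is the Lotka–Volterra system. Because $u_i^0u_j^0=0$ for $i\ne j$, $(P_1)$ is exactly the modified system of [CF].

**Theorem.** *Assume (D), (F) and (ND). There are $\delta>0$, $n_0$ and $\kappa_0$ such that the following hold for every $n\ge n_0$.*

*(a) $\mathcal S(\Omega^n)$ contains exactly one element $U$ with $\|U-U^0\|<\delta$.*

*(b) If $B_i\subset\Omega^n$, then $u_i>0$ in $B_i$, and $u_j=0$ in $B_i$ for all $j\ne i$.*

*(c) Let $\theta=0$, or let $\theta=1$ and $\Omega^0\subset\Omega^n$. For every $\kappa\ge\kappa_0$, system $(P_\theta)$ has a solution $U^\kappa$ with $\|U^\kappa-U^0\|<\delta$ and with all components positive in $\Omega^n$. As $\kappa\to\infty$, $U^\kappa\to U$ strongly in $H^1$.*

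This contains Theorems 1 and 2 of [CF]. The inclusion $\Omega^0\subset\Omega^n$ is implicit there: it is a hypothesis of their Theorem 3.1, which they apply to $\Omega^n$. We display it where it is needed. Section 6 shows that it cannot be omitted in those places.

### Previous work

The only earlier proof of the theorem that I know is the original one [CF], which follows Dancer's degree method for domain perturbation [D]. It requires:

- Dancer's existence theorem for the scalar problem;
- Fréchet differentiability of a nonsmooth Nemytskii operator;
- a spectral analysis of the linearized system;
- isolation of $U^0$, uniformly in $\kappa$;
- a Leray–Schauder homotopy between domains;
- an asymptotic analysis of possibly sign-changing solutions of $(P_1)$.

Uniqueness is then obtained by a linearization argument that relies on the non-invading property. The later existence results [CF2, LT] concern other settings: a variational system with Neumann conditions, and one-dimensional or radial problems.

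For $f_i=0$ and prescribed boundary data, uniqueness of the segregated state was proved by Wang and Zhang [WZ], and more directly by Arakelyan and Bozorgnia [AB]. Lai and Velichkov [LV] allow reaction terms whose Lipschitz constant is below the first Dirichlet eigenvalue. These global uniqueness theorems do not apply here, since $0$ also belongs to $\mathcal S(\Omega^n)$.

### What is new

The new part is the truncation and barrier argument of Section 4, which replaces all six ingredients listed above. It uses only Schauder's fixed point theorem, basic Sobolev space theory and maximum principles. It also gives positive solutions of $(P_1)$, which [CF] does not assert.

Two short computations are known, and we reproduce them in full. The splitting of $\sum_i|u_i-v_i|$ in Section 3 appears in [LV, Lemma 3.1]. We need only its energy form, which requires no regularization. The inequalities (1) and the passage to the limit $\kappa\to\infty$ in Section 5 go back to Conti, Terracini and Verzini [CTV] and are also used in [CF].

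## 2. Three standard facts

**(A)** *Let $n_m\to\infty$, and let $w_m\in H_0^1(\Omega^{n_m})$ be bounded in $H^1$. Then a subsequence is dominated by a function in $L^{q+1}(\Omega)$ and converges, a.e. and weakly in $H^1$, to some $w\in H_0^1(\Omega^0)$.*

The subsequence comes from Rellich's theorem. By (D), the limit vanishes a.e. outside $\Omega^0$. It therefore lies in $H^1_0(\Omega^0)$, because $\partial\Omega^0$ is smooth.

**(B)** (Hartogs' lemma.) *Let $-\Delta w_m\le K$ in an open set $O$, where $K\geq0$ is a constant. Suppose $w_m\to w$ in $L^1_{\rm loc}(O)$, with $w$ continuous. Then $(w_m-w)^+\to0$ in $L^\infty_{\rm loc}(O)$.*

Indeed, for a.e. $x$ with $B(x,\rho)\Subset O$, the mean value inequality gives
$$w_m(x)\le \frac1{|B(x,\rho)|}\int_{B(x,\rho)}w_m+K\rho^2 .$$
Let $m\to\infty$ and then $\rho\to0$. On the right, both limits are uniform on compact sets.

**(C)** *If $0\le u\in H_0^1(O)$ and $-\Delta u\le K$ in $O$, with a constant $K\ge0$, then $-\Delta u\le K$ in $\mathbb R^N$.*

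Given $0\le\varphi\in C_c^\infty(\mathbb R^N)$ and $t>0$, test with $\min\{\varphi,u/t\}\in H^1_0(O)$. This gives $\int_{\{t\varphi<u\}}\nabla u\cdot\nabla\varphi\le K\int\varphi$. Let $t\to0$.

## 3. Uniqueness

**Lemma 1.** *There are $\delta>0$ and $n_1$ such that, for $n\ge n_1$, at most one $U\in\mathcal S(\Omega^n)$ satisfies $\|U-U^0\|<\delta$.*

*Proof.* For $U,V\in\mathcal S(\Omega^n)$, put
$$D=\sum_j|u_j-v_j|,\qquad c_j=\int_0^1f_j'\big(v_j+t(u_j-v_j)\big)\,dt.$$
Let $c(x)$ be the largest $c_j(x)$ among the indices with $u_j(x)+v_j(x)>0$. Set $c(x)=0$ if there is no such index.

On $\{u_i>v_i\}$ we have $u_j=0$ for all $j\neq i$. Hence, on this set,
$$u_i-\hat v_i=D,\qquad f_i(u_i)-f_i(v_i)+\sum_{j\ne i}f_j(v_j)=\sum_jc_j|u_j-v_j|\le cD.$$
Subtract the inequality for $\hat v_i$ in (1) from the one for $u_i$, and test with $(u_i-v_i)^+$. Two Sobolev functions have the same gradient a.e. on the set where they agree, so
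$$\int\nabla D\cdot\nabla(u_i-v_i)^+\le\int cD\,(u_i-v_i)^+.$$
Add the same inequality with $U$ and $V$ exchanged, and sum over $i$:
$$\int|\nabla D|^2\le\int cD^2.\tag{2}$$

If the lemma fails, there are $n_m\to\infty$ and $U^m\ne V^m$ in $\mathcal S(\Omega^{n_m})$, both tending to $U^0$ in $H^1$. Define $D^m,c^m$ as above, and put $w_m=D^m/\|\nabla D^m\|_2$. Pass to a subsequence as in (A) for $U^m$, $V^m$ and $w_m$. Let $w\in H_0^1(\Omega^0)$ be the limit of $w_m$.

At a.e. point of $B_i$, both $u_i^m$ and $v_i^m$ are eventually positive. All other components then vanish at that point, so $c^m\to a_i$ there. Outside $\Omega^0$ we have $c^mw_m^2\to0$ a.e. By (F), the functions $c^mw_m^2$ have an integrable majorant. Thus (2) gives
$$\int|\nabla w|^2\le1\le\sum_i\int_{B_i}a_iw^2.$$
By (ND), $w=0$. This contradicts the second inequality. ∎

## 4. A truncated system

Put
$$b=1+\max_i\|u_i^0\|_\infty,\qquad M=1+\max_i\sup_{\Omega\times[0,b]}|f_i'|,$$
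and write
$$L=-\Delta+M,\qquad \|w\|_L^2=\int\big(|\nabla w|^2+Mw^2\big),\qquad g_i(s)=f_i(s)+Ms.$$
On $[0,b]$, the function $g_i$ is increasing and satisfies $s\le g_i(s)\le2Ms$. By (ND) and Poincaré's inequality, there is $\gamma>0$ such that
$$\|w\|_L^2\ge\int_{B_i}(M+a_i+2\gamma)w^2\qquad\text{for all }w\in H_0^1(B_i).\tag{3}$$

### The barrier

Let $R$ be the radius of $B_i$ and $r$ the distance from its centre. We use Hopf's function
$$\psi_i=\tau\big(e^{-\mu r^2}-e^{-\mu R^2}\big),\qquad \tau,\mu>0.$$
It is positive in $B_i$ and negative outside $\overline{B_i}$, and
$$L\psi_i<\tau\,(M+2N\mu-4\mu^2r^2)\,e^{-\mu r^2}.$$
Fix $\mu$ so large that $L\psi_i<0$ for $r\ge R/2$. Then fix $\tau$ so small that $L\psi_i<u_i^0$ for $r\le R/2$. Thus $L\psi_i<u_i^0$ everywhere.

Let $B_i'$ be a larger concentric ball whose closure misses $\overline{B_j}$ for all $j\ne i$. By continuity and (F), we can fix $\eta\in(0,1)$ such that, for every $i$,
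$$\begin{aligned}
&L\psi_i\le u_i^0-2kM\eta&&\text{in }B_i',\\
&f_i'(x,s)\le a_i(x)+\gamma&&\text{if }x\in B_i\text{ and }|s-u_i^0(x)|\le\eta.
\end{aligned}\tag{4}$$

Finally, put $\sigma_{i,n}=\sup_{\mathbb R^N\setminus\Omega^n}\psi_i^+$. By (D), $\sigma_{i,n}\to0$ as $n\to\infty$. If $B_i\subset\Omega^n$, then $\sigma_{i,n}=0$.

### The truncation

Let $T_i(x,s)$ be the point nearest to $s$ in the interval
$$\big[(u_i^0(x)-\eta)^+,\ u_i^0(x)+\eta\big]\subset[0,b],$$
and let $\bar s=\min\{s^+,b\}$. Define
$$G_i(s)=g_i(T_i(s)),\qquad H_i(s)=\bar s+\theta\min\{u_i^0,\kappa\bar s\}.$$

Then $0\le G_i\le2Mb$. At points of $B_i$, we have $G_j(0)=0$ for $j\ne i$, and by (4) $G_i$ is Lipschitz in $s$ with constant $M+a_i+\gamma$.

The purpose of the truncation is the following inequality. In $B_i'\cap\Omega$ we have $u_j^0=0$ for $j\neq i$. Hence, for *arbitrary* real $s_1,\dots,s_k$,
$$G_i(s_i)-\sum_{j\ne i}G_j(s_j)\ \ge\ u_i^0-\eta-2(k-1)M\eta\ \ge\ L\psi_i\qquad\text{in }B_i'\cap\Omega.\tag{5}$$

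Consider the system
$$Lu_i=G_i(u_i)-\kappa H_i(u_i)\sum_{j\ne i}H_j(u_j),\qquad u_i\in H_0^1(\Omega^n).\tag{6}$$
For fixed $\kappa$, its right side is bounded and continuous in $U$. Composing it with $L^{-1}$ gives a continuous self-map of $L^2(\Omega^n)^k$ with relatively compact range. By Schauder's theorem, (6) has a solution. For each $\theta$, $n$ and $\kappa$, choose one and call it $U^{n,\kappa}$.

Where $u_i<0$, the right side of (6) is nonnegative. Testing with $u_i^-$ therefore gives $u_i\ge0$.

Each term $\kappa H_iH_j$ is nonnegative and occurs in both the $i$-th and the $j$-th equation. Therefore
$$Lu_i\le G_i(u_i),\qquad L\hat u_i\ge G_i(u_i)-\sum_{j\ne i}G_j(u_j)\qquad\text{in }\Omega^n.\tag{7}$$
In particular, by (C),
$$-\Delta u_i\le2Mb\qquad\text{in }\mathbb R^N.\tag{8}$$
Testing (6) with $u_i$ gives
$$\|u_i\|_L^2+\kappa\int u_i\bar u_i\sum_{j\ne i}\bar u_j\le\int G_i(u_i)u_i\le2Mb\int u_i.\tag{9}$$
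So both terms on the left are bounded independently of $n$ and $\kappa$. By Fatou's lemma, every a.e. limit $V$ of these solutions with $\kappa\to\infty$ is segregated, that is, $v_iv_j=0$ for $i\neq j$.

**Proposition 2.** *As $\min\{n,\kappa\}\to\infty$, we have $U^{n,\kappa}\to U^0$ in $H^1$ and in $L^\infty$. Moreover, when $\min\{n,\kappa\}$ is large,*
$$\hat u_i^{n,\kappa}\ge\psi_i-\sigma_{i,n}\qquad\text{in }B_i.\tag{10}$$

*Proof.* It suffices to prove the assertions along a subsequence of an arbitrary sequence $U^m=U^{n_m,\kappa_m}$ with $n_m,\kappa_m\to\infty$. By (9), we may assume that $U^m$ converges as in (A) to a nonnegative segregated $V\in H_0^1(\Omega^0)^k$.

*Step 1: the lower bound.* Apply (B) in $\mathbb R^N\setminus\overline{\Omega^0}$, using (8). It shows that all $u_j^m$ tend to $0$ uniformly on a thin closed shell around $\partial B_i'$. On this shell $\psi_i$ is negative. So for large $m$ we have $\hat u_i^m>\psi_i$ there, and the function
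$$\varphi=(\psi_i-\sigma-\hat u_i^m)^+\,\mathbf 1_{B_i'},\qquad\sigma=\sigma_{i,n_m},$$
belongs to $H^1(\mathbb R^N)$.

The Lipschitz function $(\psi_i-\sigma)^+$ vanishes outside $\Omega^{n_m}$, and $0\le\varphi\le(\psi_i-\sigma)^++|\hat u_i^m|$. Hence $\varphi\in H_0^1(\Omega^{n_m})$.

By (5) and (7), $L(\psi_i-\sigma-\hat u_i^m)\le0$ in $B_i'\cap\Omega^{n_m}$. Testing with $\varphi$ gives $\|\varphi\|_L^2\le0$, which proves (10).

*Step 2: convergence in $H^1$.* By (10), $v_i\ge\psi_i>0$ in $B_i$. By segregation, $v_j=0$ in $B_i$ for $j\ne i$. This holds for every $i$, so $v_i\in H_0^1(B_i)$.

Pass to the limit in (7) with nonnegative test functions in $C_c^\infty(B_i)$, which are admissible for large $m$ by (D). Since $G_j(0)=0$ in $B_i$ for $j\neq i$, the two inequalities combine to give
$$Lv_i=G_i(v_i)\qquad\text{in }B_i.$$
The function $u_i^0$ solves the same equation. By the Lipschitz bound on $G_i$, the difference $w=v_i-u_i^0$ satisfies
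$$\|w\|_L^2\le\int_{B_i}(M+a_i+\gamma)w^2.$$
So $w=0$ by (3), and $V=U^0$. The convergence is strong, because (9) gives
$$\limsup_m\|u_i^m\|_L^2\le\int G_i(u_i^0)u_i^0=\|u_i^0\|_L^2.$$

*Step 3: convergence in $L^\infty$.* By (8) and (B) in $\mathbb R^N$, $(u_i^m-u_i^0)^+\to0$ uniformly on $\overline\Omega$. In particular, $u_i^m\le b$ for large $m$.

Then (7) gives $-\Delta(-\hat u_i^m)\le2kMb$ in $\Omega^{n_m}$. By (D) and (B), $(u_i^0-\hat u_i^m)^+\to0$ uniformly on each compact set $\{u_i^0\ge t\}\subset B_i$, $t>0$. Since
$$(u_i^0-u_i^m)^+\le\min\big\{u_i^0,\ (u_i^0-\hat u_i^m)^+\big\}$$
and $t$ is arbitrary, $(u_i^0-u_i^m)^+\to0$ uniformly as well. ∎

## 5. Proof of the theorem

Take $\delta$ and $n_1$ from Lemma 1. By Proposition 2, there are $n_0\ge n_1$ and $\kappa_0$ with the following property. For $n\ge n_0$, $\kappa\ge\kappa_0$ and both values of $\theta$, the solution $U^\kappa=U^{n,\kappa}$ satisfies (10) and
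$$\|U^\kappa-U^0\|\le\delta/2,\qquad|u_i^\kappa-u_i^0|\le\eta,\qquad u_i^\kappa\not\equiv0.\tag{11}$$
Since $\Delta u_i^0$ is bounded in $B_i$, the maximum principle gives $u_i^0\le C(R^2-r^2)\le C'\psi_i$ there. Enlarging $\kappa_0$, we may therefore assume $u_i^0\le\kappa_0\psi_i$ in $B_i$. Fix $n\ge n_0$.

**Removing the truncation.** By (11) and $u_i^\kappa\ge0$, we have $G_i(u_i^\kappa)=g_i(u_i^\kappa)$ and $\bar u_i^\kappa=u_i^\kappa$. For $\theta=0$, system (6) is thus $(P_0)$.

If $\theta=1$ and $\Omega^0\subset\Omega^n$, then (10) gives $\kappa u_i^\kappa\ge\kappa\psi_i\ge u_i^0$ in $B_i$. Hence $H_i(u_i^\kappa)=u_i^\kappa+u_i^0$ everywhere, and (6) is $(P_1)$.

In both cases $H_i(u_i^\kappa)\le(1+\kappa)u_i^\kappa$, so $-\Delta u_i^\kappa+C_\kappa u_i^\kappa\ge0$ for some constant $C_\kappa$. By the strong maximum principle, $u_i^\kappa>0$ in $\Omega^n$.

**The limit $\kappa\to\infty$.** Along any sequence $\kappa\to\infty$, a subsequence of $U^\kappa$ converges to some $U$, weakly in $H_0^1(\Omega^n)^k$ and boundedly a.e. The limit is nonnegative, and it is segregated by (9). The inequalities (7) for $U^\kappa$ are now exactly (1), and they pass to the limit.

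Hence $U\in\mathcal S(\Omega^n)$ and $\|U-U^0\|\le\delta/2$. Together with Lemma 1, this proves (a). It also shows that $U$ depends neither on the subsequence nor on $\theta$.

Test the first inequality of (1) for $U^\kappa$ with $u_i^\kappa$, and the second inequality for $U$ with $u_i$. Since $U$ is segregated, we obtain
$$\limsup\int|\nabla u_i^\kappa|^2\le\int f_i(u_i)u_i\le\int|\nabla u_i|^2.$$
So the convergence is strong. By uniqueness of the limit, the whole family converges. This proves (c).

Finally, if $B_i\subset\Omega^n$, then (10) gives $u_i\ge\psi_i>0$ in $B_i$. Segregation forces $u_j=0$ there for $j\ne i$. This proves (b). ∎

## 6. The inclusion $\Omega^0\subset\Omega^n$ cannot be omitted

This section is not used in the proof. It shows that (D) alone implies neither the non-invading property nor the statement about $(P_1)$.

Take $N=k=2$, and let $B_1,B_2$ be the unit discs centred at $(-2,0)$ and $(2,0)$. Let $f_i(s)=\lambda(s-s^3)$ with $\lambda>\lambda_1(B_i)$. This is the logistic model of [CF], for which (ND) holds. For $n\ge10$, let $\Omega^n=B_1\cup A_n\cup Q_n$, where
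$$A_n=B\big((2,0),1-\tfrac2n\big)\cup\Big((-2,2)\times\big(\tfrac12-\tfrac1n,\tfrac12+\tfrac1n\big)\Big),\qquad Q_n=\big(-2,1+\tfrac1n\big)\times\big(-\tfrac1n,\tfrac1n\big).$$
Condition (D) holds with $E=[-2,2]\times\{0,\frac12\}$. The dead-end corridor $Q_n$ meets $B_2$ but has positive distance from $A_n$.

Let $U$ be as in (a). By (b), $u_1>0$ and $u_2=0$ in $B_1$. Hence $w=u_2\mathbf 1_{Q_n}$ is $u_2$ times a smooth cutoff, and it lies in $H_0^1(\Omega^n)$. Testing (1) with $w$ gives $\int|\nabla w|^2\le\lambda\int w^2$. Poincaré's inequality in a strip of width $2/n$ then forces $w=0$ for large $n$.

Thus $-\Delta u_1=f_1(u_1)$ in $B_1\cup Q_n$, and $u_1>0$ there by the strong maximum principle. In particular, the first species invades $B_2$.

Moreover, solutions of $(P_1)$ cannot converge to $U$ in $H^1$ as $\kappa\to\infty$. Dividing $(P_1)$ by $\kappa$ would give $(u_1+u_1^0)(u_2+u_2^0)=0$ in $\Omega^n$, which is false in $Q_n\cap B_2$.
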